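# Higher-order validity of Fisher's randomization test under Neyman's null

Claude

*Autonomous unpublished manuscript*

## Abstract

The randomization test based on the studentized difference in means is exact when treatment affects no unit. When only the average effect is zero, it is known to be asymptotically conservative. We determine how far it can exceed its level in the second case. In a completely randomized experiment with $n$ units and bounded outcomes satisfying a weak Cramér condition, the excess is $O(n^{-1})$ for the one-sided test and $O(n^{-2})$ for the two-sided test. These bounds are uniform over all patterns of effect heterogeneity, and both orders are attained. For lattice outcomes the excess can be of order $n^{-1/2}$. We then show that adding a small amount of noise to the statistic gives the faster rates without any Cramér condition. With equal arms, the resulting two-sided test has size exactly $\alpha$ under Neyman's null for real-valued outcomes, provided that no unit dominates the outcome variation.

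## 1 Introduction

### 1.1 Randomization tests for average treatment effects

Treatments seldom affect everyone in the same way. A training program, for example, may raise the earnings of some participants, lower those of others, and have no effect on average. Fisher's (1935) randomization test is exact under the *sharp null* that no unit is affected. The hypothesis of practical interest is often Neyman's (1923) *weak null*, which says only that the sample average treatment effect (SATE) is zero.

Studentization connects the two hypotheses. Janssen (1997) and Chung and Romano (2013) established this for independent samples. In the design-based framework, where potential outcomes are fixed, Ding and Dasgupta (2018) and Wu and Ding (2021) showed that the studentized test is asymptotically conservative under the weak null. Cohen and Fogarty (2022) extended this to other statistics and designs. These are first-order results, so under the weak null they promise no more for the randomization test than for the $t$-test with normal critical values.

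### 1.2 Beyond first order: heterogeneity supplies its own margin

Higher-order results have so far required a different framework or a restriction on the effects. Under independent sampling, Fogarty (2021) gives an error rate of $O(n^{-1/2})$ for the studentized permutation test and improves it by prepivoting. In finite populations, Imbens and Menzel (2021) and Yu, Zhu and Liu (2024) obtain refinements for a causal bootstrap when the potential outcomes are exactly or nearly co-monotonic. Yu et al. point out that otherwise the conservativeness of design-based inference dominates the second-order terms.

Finite-sample results are also limited. Sudijono, Dobriban and Tchetgen Tchetgen (2026) prove that Fisher's test with equal arms is valid under the weak null for *binary* outcomes. They show that this can fail for other outcomes, and they leave validity beyond the binary case as an open problem. Concentration inequalities give valid tests for bounded outcomes (Sandoval et al., 2026; Freidling, 2026), but these tests are often conservative.

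Our approach puts conservativeness to use. Let $\eta$ measure effect heterogeneity. At $\eta=0$ the test is exact. Heterogeneity disturbs this exactness by a term linear in $\eta$, whose coefficient we show to be of order $n^{-1/2}$ for a one-sided test and $n^{-1}$ for a two-sided test. Heterogeneity also inflates Neyman's variance estimator, which lowers the rejection probability by a constant times $\eta^2$. The worst case is therefore the *square* of the linear coefficient.

### 1.3 A higher-order theory under the weak null

We make three contributions. First, we prove that the unmodified studentized test exceeds its level by at most $O(n^{-1})$, or $O(n^{-2})$ if two-sided, under a weak Cramér condition. To our knowledge, this is the first guarantee beyond order $n^{-1/2}$ for this test under the weak null with unrestricted heterogeneity.

Second, we show that a jittered version of the test has the same rates with no Cramér condition. With equal arms, its two-sided version is valid in finite samples. This answers the question of Sudijono et al. (2026) for populations in which no unit dominates.

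Third, we construct populations showing that both rates are attained and that the unmodified test needs some Cramér-type condition.

Section 2 sets up the notation and the tests. Section 3 states the upper bounds, Section 4 gives least favorable populations, and Section 5 closes with a discussion. All proofs are in Supplemental Material A.

## 2 Notation and tests

### 2.1 Potential outcomes; weak null; two indices

Unit $i=1,\dots,n$ has fixed potential outcomes $Y_i(1)$ and $Y_i(0)$, with population means $\bar Y(1)$ and $\bar Y(0)$. The assignment $Z\in\{0,1\}^n$ is uniform over vectors with $n_1=np$ ones and $n_0=nq$ zeros. We assume $n_0,n_1\ge2$ and $\varepsilon\le p\le1-\varepsilon$. We observe $Y_i=Y_i(Z_i)$ and test
$$H_0:\ \bar Y(1)=\bar Y(0).$$
Below, $\|\cdot\|$ is the Euclidean norm, and products of vectors are taken entrywise.

**Definition 1 (Leverage and heterogeneity).** Let $a_i=Y_i(1)-\bar Y(1)$, $b_i=Y_i(0)-\bar Y(0)$ and $\tau=a-b$. Suppose that $\sigma^2=q\|a\|^2+p\|b\|^2>0$, and define
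$$\lambda=\frac{\max(\|a\|_\infty,\|b\|_\infty)}{\sigma},\qquad \eta=\frac{\sqrt{pq}\,\|\tau\|}{\sigma}.$$

We always have $\lambda\ge n^{-1/2}$. For bounded outcomes with variance bounded away from zero, $\lambda=O(n^{-1/2})$. The index $\eta^2\in[0,1]$ is the share of the expectation of Neyman's variance estimator that is bias. Under $H_0$, $\eta=0$ is the sharp null.

### 2.2 The classical and jittered tests

For an outcome vector $y$, let $\bar y_1,\bar y_0$ and $s_1^2,s_0^2$ be the sample means and variances in the two arms. Define
$$T(y,Z)=\frac{\bar y_1-\bar y_0}{\sqrt{s_1^2/n_1+s_0^2/n_0}},$$
with $0/0=0$ and with infinite values allowed. Let $m=1$ denote the one-sided test and $m=2$ the two-sided test. Write $[t]=t$ if $m=1$ and $[t]=|t|$ if $m=2$. Fix $\alpha\in(0,1/2)$ and put $z=\Phi^{-1}(1-\alpha/m)$, where $\Phi$ and $\phi$ are the standard normal distribution function and density.

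**Definition 2 (Randomization tests).** Let $Z^*$ be a copy of $Z$ and let $\xi,\xi^*$ be standard normal, with $Z,Z^*,\xi,\xi^*$ independent. For $h\ge0$, reject $H_0$ when
$$\Pr\big\{[T(Y,Z^*)+h\xi^*]\ge[T(Y,Z)+h\xi]\ \big|\ Z,\xi\big\}\le\alpha .$$
Let $R_h$ be the probability of rejection. We call the test *classical* if $h=0$ and *jittered* if $h>0$.

Both tests are valid under the sharp null. Throughout, the positive constants $c,C,C',h_0$ depend only on $\varepsilon$, $\alpha$ and the integer $N$ introduced below. They can be chosen uniformly over compact sets of $\alpha$.

## 3 Design-based inference under the weak null

### 3.1 The classical test

We use a finite-population Cramér condition in the tradition of Albers, Bickel and van Zwet (1976) and Robinson (1978).

**Condition 1 (Cramér condition of order $N$).** For all $r\in[0,1]$, all $|\theta_1|,|\theta_2|\le\lambda^{1/3}$ and all $t\in[\lambda^{-1/2},\lambda^{-N-2}]$, the vector
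$$w=\frac{ra+(1-r)b}{\sigma}+\frac{\theta_1a^2+\theta_2b^2}{\lambda\sigma^2}$$
satisfies $n-\big|\sum_je^{\mathrm itw_j}\big|\ge(\log n)^2$.

In words, the outcomes are not all close to a lattice. Proposition 1 shows that this is typical of continuous outcomes.

**Proposition 1 (Continuous outcomes).** Let $U_1,\dots,U_n$ be independent, with values in $[-M,M]$ and densities at most $M$. Let $Y_i(j)=f_{ij}(U_i)$ for deterministic functions with $|f_{ij}|\le M$ and $1/M\le f_{ij}'\le M$. For fixed $M$ and $N$, with probability tending to one, $\lambda=O(n^{-1/2})$ and Condition 1 holds.

**Theorem 1 (The classical test).** Fix $N\ge4$. Under $H_0$ and Condition 1,
$$R_0\le\alpha+C\lambda^m\eta-c\eta^2+C\lambda^N .$$
Consequently $R_0\le\alpha+C'\lambda^{2m}$, and $R_0\le\alpha$ whenever $\eta\ge C'\lambda^m$.

**Remark 1 (Bounded outcomes).** If $\lambda=O(n^{-1/2})$, the excess is $O(n^{-1})$ for $m=1$ and $O(n^{-2})$ for $m=2$. Moreover, for bounded outcomes the two-sided test can exceed its level only if $\sum_i\tau_i^2=O(1/n)$. A single unit with an effect of constant size makes it valid for all large $n$.

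### 3.2 The jittered test

Adding noise is a standard remedy for lattice effects in the bootstrap (Lahiri, 1993). Here it removes both Condition 1 and the remainder term.

**Theorem 2 (The jittered test).** There is $h_0>0$ such that, under $H_0$ and whenever $\lambda^{3/4}\le h\le h_0$,
$$R_h\le\alpha+C\lambda^m\eta-c\eta^2\le\alpha+C'\lambda^{2m}.$$
If in addition $m=2$ and $n_1=n_0$, then
$$R_h\le\alpha-c\eta^2 .$$
In all cases $R_h=\alpha$ when $\eta=0$.

**Remark 2 (Choice of $h$).** For large $n$, the choice $h=n^{-1/4}$ covers every population with $\lambda\le n^{-1/3}$. This allows outcomes as far as $n^{1/6}$ standard deviations from the mean. As $h\to0$, the jitter does not change local asymptotic power. With equal arms, the two-sided test therefore has size exactly $\alpha$ at no first-order cost.

**Remark 3 (Confidence sets and instruments).** To test that the SATE equals $\tau_0$, apply the test to $Y_i-\tau_0Z_i$. This leaves $\lambda$ and $\eta$ unchanged. Inverting either two-sided test thus gives coverage at least $1-\alpha-C'\lambda^4$ under the conditions of its theorem. If $Z$ is an instrument for a treatment $D$, the hypothesis that the effect ratio equals $\beta_0$ is $H_0$ for the adjusted outcomes $Y_i-\beta_0D_i$ (Imbens and Rosenbaum, 2005; Baiocchi et al., 2010). The theorems apply to these outcomes with no condition on instrument strength.

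## 4 Least favorable populations

**Theorem 3 (The rates are attained).** Each part below concerns a sequence of populations satisfying $H_0$ with $\lambda=O(n^{-1/2})$. In (i) and (ii), the populations satisfy Condition 1 with $N=5$, and $h$ may be either $0$ or $n^{-1/4}$.

(i) Let $m=1$ and $n_1=n_0$. Let $U$ be bounded, with mean zero, variance one and a bounded density. There are populations whose outcome distributions converge to that of $U$ and for which
$$n(R_h-\alpha)\to\tfrac12z^3\phi(z)(EU^4-1)>0 .$$

(ii) Let $m=2$ and $z\ne1$, and let $p$ converge to a limit other than $1/2$. There are populations with $\liminf n^2(R_h-\alpha)>0$.

(iii) Let $m=1$ and $n_1=n_0$, with $n$ a multiple of four. There are lattice-valued populations and levels $\alpha_n\to\alpha$ such that the classical test at level $\alpha_n$ has $R_0\ge\alpha_n+cn^{-1/2}$ for large $n$.

**Remark 4 (Sharpness).** Parts (i) and (ii) show that the exponents in Theorems 1 and 2 cannot be improved. They also show that the exact validity in Theorem 2 needs both equal arms and a two-sided test. Part (iii) shows that Condition 1 cannot be dropped from Theorem 1. At $\alpha=0.05$, the excess in (i) is about $0.23\,(EU^4-1)/n$.

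## 5 Summary and discussion

Exactness under the sharp null carries over to the weak null in a quantitative form. When effects vary little, the test inherits most of its exactness. When they vary more, Neyman's variance estimator provides a margin that outweighs the remaining error. The worst case lies between these regimes, at $\eta$ of order $\lambda^m$.

The results have limits. The constants are not explicit, so they do not certify validity at a particular small sample size. Theorem 2 does not contain the binary-outcome theorem of Sudijono et al. (2026), which needs neither jitter nor a bound on $\lambda$. For the classical two-sided test with equal arms, we prove the bound $O(\lambda^4)$ but no matching lower bound. Stratified designs and regression adjustment are not treated.

## References

Albers, W., Bickel, P. J. and van Zwet, W. R. (1976). Asymptotic expansions for the power of distribution free tests in the one-sample problem. *Ann. Statist.* 4, 108–156.

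Baiocchi, M., Small, D. S., Lorch, S. and Rosenbaum, P. R. (2010). Building a stronger instrument in an observational study of perinatal care for premature infants. *J. Amer. Statist. Assoc.* 105, 1285–1296.

Chung, E. and Romano, J. P. (2013). Exact and asymptotically robust permutation tests. *Ann. Statist.* 41, 484–507.

Cohen, P. L. and Fogarty, C. B. (2022). Gaussian prepivoting for finite population causal inference. *J. R. Stat. Soc. B* 84, 295–320.

Ding, P. and Dasgupta, T. (2018). A randomization-based perspective on analysis of variance: a test statistic robust to treatment effect heterogeneity. *Biometrika* 105, 45–56.

Erdős, P. and Rényi, A. (1959). On the central limit theorem for samples from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 4, 49–61.

Fisher, R. A. (1935). *The Design of Experiments*. Oliver and Boyd.

Fogarty, C. B. (2021). Prepivoted permutation tests. arXiv:2102.04423.

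Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.

Ghosh, S., Liggett, T. M. and Pemantle, R. (2016). Multivariate CLT follows from strong Rayleigh property. arXiv:1607.03036.

Imbens, G. W. and Menzel, K. (2021). A causal bootstrap. *Ann. Statist.* 49, 1460–1488.

Imbens, G. W. and Rosenbaum, P. R. (2005). Robust, accurate confidence intervals with a weak instrument: quarter of birth and education. *J. R. Stat. Soc. A* 168, 109–126.

Janssen, A. (1997). Studentized permutation tests for non-i.i.d. hypotheses and the generalized Behrens–Fisher problem. *Statist. Probab. Lett.* 36, 9–21.

Lahiri, S. N. (1993). Bootstrapping the Studentized sample mean of lattice variables. *J. Multivariate Anal.* 45, 247–256.

Michelen, M. and Sahasrabudhe, J. (2019). Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

Neyman, J. (1923). On the application of probability theory to agricultural experiments. Translated in *Statist. Sci.* 5 (1990), 465–472.

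Petrov, V. V. (1975). *Sums of Independent Random Variables*. Springer.

Robinson, J. (1978). An asymptotic expansion for samples from a finite population. *Ann. Statist.* 6, 1005–1011.

Sandoval, R. J., Balakrishnan, S., Feller, A., Jordan, M. I. and Waudby-Smith, I. (2026). On nonasymptotic confidence intervals for treatment effects in randomized experiments. arXiv:2601.11744.

Sudijono, T., Dobriban, E. and Tchetgen Tchetgen, E. (2026). On the validity of Fisher randomization tests under the weak null. arXiv:2611.24821.

Wu, J. and Ding, P. (2021). Randomization tests for weak null hypotheses in randomized experiments. *J. Amer. Statist. Assoc.* 116, 1898–1913.

Yu, H., Zhu, K. and Liu, H. (2024). Sharp variance estimator and causal bootstrap in stratified randomized experiments. arXiv:2401.16667.

---

# Supplemental Material A: Proofs

## A.1 Conventions and lemmas

We may assume that $\lambda$ is below a small constant. Otherwise Theorem 1 is trivial, and in Theorem 2 this follows from $\lambda\le h_0^{4/3}$. Note that $1/n\le\lambda^2$. By shift invariance, under $H_0$ we take the potential outcomes to be $a$ and $b$.

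Let $v^\circ$ denote $v$ minus its mean, and let $\langle v,w\rangle=\sum_iv_iw_i$, also for complex vectors. Define
$$L(v)=\nu\sum_i(Z_i-p)v_i,\qquad \nu^2=\frac{n-1}{npq}.$$
Then $L(v)=L(v^\circ)$ and $\mathrm{Cov}\{L(v),L(w)\}=\langle v^\circ,w^\circ\rangle$. Let $\tilde L$ be the centered Gaussian process with the same covariance. A tilde on a random variable means that $L$ is replaced by $\tilde L$.

We use three terms.

- A real vector is *flat* if $\|v\|=O(1)$ and $\|v\|_\infty=O(\lambda)$.
- It is *standardized* if it is flat, centered and of unit norm.
- A *weight of size $B$*, written $O_w(B)$, is a linear combination of products of boundedly many factors $L(v)$ with $\|v\|\le1$, whose absolute coefficients sum to $O(B)$. The empty product is allowed.

We also use Esseen's inequality (Petrov, 1975, Chapter V). Let $\mu$ be a finite positive measure, and let $\mu'$ be a finite signed measure of the same total mass whose density is bounded by $A$. For every $t_0>0$, their distribution functions differ by at most
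$$C\int_{-t_0}^{t_0}\frac{|\hat\mu(t)-\hat\mu'(t)|}{|t|}\,dt+\frac{CA}{t_0}.$$

Lemma 1 obtains cumulant bounds from a zero-free region, a method used by Ghosh, Liggett and Pemantle (2016) and Michelen and Sahasrabudhe (2019). We need a version for the gradient, because $\tau/\|\tau\|$ need not be flat.

**Lemma 1 (Cumulant function).** Every fixed moment of $L(v)$ is bounded uniformly over real $v$ with $\|v\|\le1$. There is a constant $r>0$ such that $\Lambda(w)=\log Ee^{L(w)}$ is holomorphic for $\|w\|_\infty\le r$, where it satisfies $\|\nabla\Lambda(w)\|\le C\|w\|$. For $\|w\|_\infty\le r/2$,
$$\nabla\Lambda(w)=w^\circ+\Gamma(w)+O(\|w\|\|w\|_\infty^2),\qquad \Lambda(w)=\tfrac12\langle w^\circ,w^\circ\rangle+O(\|w\|^2\|w\|_\infty). \tag{1}$$
Here $\Gamma$ is a homogeneous quadratic map with real coefficients, and $\|\Gamma(w)\|\le C\|w\|\|w\|_\infty$.

*Proof.* Put $x_i=e^{\nu w_i}$, and let $e(x)$ be the elementary symmetric polynomial of degree $n_1$. Then
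$$Ee^{L(w)}=e^{-\nu p\sum_i w_i}\,e(x)\Big/\binom n{n_1}.$$
Suppose that every $\mathrm{Re}\,x_i>0$. The zeros of $\prod_i(t+x_i)$ then lie in the open left half-plane. By the Gauss–Lucas theorem, so do the zeros of its $n_0$-th derivative. That derivative equals $n_0!\,e(x)$ at $t=0$, so $e(x)\ne0$. Choosing $r$ with $5r\nu\le1$ makes $\Lambda$ holomorphic for $\|w\|_\infty<5r$.

For real $v$ with $\|v\|_\infty\le1$, Maclaurin's inequality gives
$$Ee^{L(v)}\le\Big(n^{-1}\sum_ie^{\nu v_i^\circ}\Big)^{n_1}\le e^{C\|v\|^2}.$$
This proves the moment bound. It also gives $\mathrm{Re}\,\Lambda(w)\le\Lambda(\mathrm{Re}\,w)\le C\|w\|^2$. The Borel–Carathéodory inequality, applied to $\zeta\mapsto\Lambda(\zeta w)$ on $|\zeta|\le2$, yields $|\Lambda(w)|\le C\|w\|^2$ for $\|w\|_\infty\le2r$. By Cauchy's estimate,
$$|\langle v,\nabla\Lambda(w)\rangle|\le C(\|w\|^2+\|v\|^2)\qquad\text{for }\|v\|_\infty,\|w\|_\infty\le r .$$

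The polynomial $e$ is affine in $x_i$ and has no root in the right half-plane. Hence $|x_i\,\partial_ie/e|\le|x_i|/\mathrm{Re}\,x_i$, and so $\|\nabla\Lambda(w)\|_\infty\le C$. We may therefore take $v=c_1\overline{\nabla\Lambda(w)}$ for a small constant $c_1$. This gives
$$c_1\|\nabla\Lambda(w)\|^2\le C\|w\|^2+Cc_1^2\|\nabla\Lambda(w)\|^2,$$
which proves the gradient bound.

Finally, apply Cauchy's estimate to $\zeta\mapsto\nabla\Lambda(\zeta w)$ on the circle $|\zeta|=r/\|w\|_\infty$. Its $j$-th Taylor coefficient has norm at most $C\|w\|(\|w\|_\infty/r)^{j-1}$, and the first coefficient is $w^\circ$. Summing gives the first part of (1), and integrating along the segment from $0$ to $w$ gives the second. ∎

Let $y$ be standardized and $X=L(y)$. By (1) and Esseen's inequality,
$$|Ee^{\mathrm itX}-e^{-t^2/2}|\le C\lambda|t|^3e^{-t^2/4}\ \ (|t|\le c/\lambda),\qquad \sup_x|\Pr(X\le x)-\Phi(x)|=O(\lambda). \tag{2}$$

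Let the kernel $k$ be either $\phi$ or a fixed real even Schwartz function whose Fourier transform equals one on $[-1,1]$. Put $K(t)=\int_{-\infty}^tk$ and $k_h(t)=k(t/h)/h$. Whenever a kernel appears, we assume $\lambda^{3/4}\le h\le h_0$. Set $\vartheta=h^2+\lambda^{1/4}$, which is small when $h_0$ is small. Define
$$F_x(t)=K\Big(\frac{t-x}h\Big)+(m-1)K\Big(\frac{-t-x}h\Big),\qquad f_x(t)=F_x'(t)=k_h(t-x)-(m-1)k_h(t+x).$$
For $m=2$, $F_x$ is even and $f_x$ is odd. In Lemmas 2 and 3, $g$ is any function $k_h^{(\ell)}(\cdot-x)$ with $\ell$ fixed and $|x|\le2z$.

**Lemma 2 (Local expectations).** Let $y$ be standardized and $X=L(y)$.

(a) If $P=O_w(B)$, then $E[Pg(X)]=O(B)$.

(b) If $P=\prod_jL(v_j)$ with $\|v_1\|=O(1)$ and all other $v_j$ flat, then $E[Pg(X)]=E[\tilde Pg(\tilde X)]+O(\lambda)$. The same holds for $P=1$.

(c) If $m=2$, $\|v\|\le1$ and $\langle v,y\rangle=0$, then $E[L(v)f_x(X)]=O(\lambda^2)$.

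*Proof.* By Fourier inversion, $g(X)=\int\gamma(t)e^{\mathrm itX}dt$ with $|\gamma(t)|\le C|t|^\ell|\hat k(ht)|$. Since $\lambda/h\le\lambda^{1/4}$ and $\hat k$ is a Schwartz function, the range $|t|>c/\lambda$ contributes $O(\lambda^2)$ for a product of normalized factors. It remains to treat $|t|\le c/\lambda$.

(a) The expectation $E[\prod_jL(v_j)e^{\mathrm itX}]$ is the mixed derivative at $s=0$ of $e^{\Lambda(w)}$, where $w=\mathrm ity+\sum_js_jv_j$. For $|s_j|\le c$, (1) and the gradient bound give $\mathrm{Re}\,\Lambda(w)\le-t^2/4+C(1+|t|)$. Cauchy's estimate then bounds the derivative by $Ce^{-t^2/8}$.

(b) Let $w=\mathrm ity+\sum_{j\ge2}s_jv_j$ with $|s_j|\le1$. Then $\|w\|\le C(1+|t|)$ and $\|w\|_\infty\le C\lambda(1+|t|)$. By (1), the quantity $E[L(v_1)e^{L(w)}]=e^{\Lambda(w)}\langle v_1,\nabla\Lambda(w)\rangle$ differs from its Gaussian counterpart $e^{\langle w^\circ,w^\circ\rangle/2}\langle v_1,w^\circ\rangle$ by at most $C\lambda e^{-t^2/8}$. Now apply Cauchy's estimate in the $s_j$. For $P=1$, use (2).

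(c) Since $f_x$ is odd, only the imaginary part of
$$E[L(v)e^{\mathrm itX}]=e^{\Lambda(\mathrm ity)}\{-t^2\langle v,\Gamma(y)\rangle+O(\lambda^2|t|^3)\}$$
contributes. The number $\langle v,\Gamma(y)\rangle$ is real and $O(\lambda)$. By (2), the imaginary part of $e^{\Lambda(\mathrm ity)}$ is $O(\lambda|t|^3e^{-t^2/4})$. The imaginary part of the product is therefore $O(\lambda^2e^{-t^2/8})$. ∎

**Lemma 3 (Studentized local expectations).** Let $X$ be as in Lemma 2. Let $V=1+\Xi\ge0$, where $\Xi=O_w(\omega)$ and $\lambda\le\omega\le\lambda^{0.9}$. Put $T=X/\sqrt V$ and suppose that $V^{-1}\le C(1+T^2)$. For $P=O_w(B)$ and fixed $d\ge0$,
$$E[PV^{-d}g(T)]=E[Pg(X)]-E\big[P\,\Xi\,\{d\,g(X)+\tfrac12Xg'(X)\}\big]+O(B\omega^2).$$
The second term is $O(B\omega)$, and the whole expression is $O(B)$.

*Proof.* Expand $v\mapsto v^{-d}g(X/\sqrt v)$ about $v=1$ through order $J-1$. The term of order $j$ is $\Xi^j$ times a linear combination of the quantities $X^ig^{(i)}(X)$ with $i\le j$. By Lemma 2(a), it contributes $O(B\omega^j)$.

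On the event $|\Xi|\le1/2$, the remainder is at most $C|\Xi|^J(1+|X|)^Jh^{-\ell-J-1}$. The complementary event has probability $O(\omega^{2J})$. On that event, $V^{-d}|g(T)|\le Ch^{-\ell-1}$ by the hypothesis on $V$ and the decay of $k$, and the Taylor terms are controlled by the Cauchy–Schwarz inequality.

The total remainder is thus $O(B\omega^Jh^{-\ell-J-1})$. Since $\omega/h\le\lambda^{0.15}$ and $\omega\ge\lambda$, this is $O(B\omega^2)$ for large $J$. ∎

We next record the algebra of the statistic. For centered $v$ and $w$, let $C_j(v,w)$ be $n-1$ times their sample covariance in arm $j$. With $\rho_j=(n-1)/\{\nu(n_j-1)\}$, direct expansion gives
$$\begin{aligned}C_1(v,w)&=\langle v,w\rangle+\rho_1L(vw)+\tfrac q{n_1-1}\{\langle v,w\rangle-L(v)L(w)\},\\ C_0(v,w)&=\langle v,w\rangle-\rho_0L(vw)+\tfrac p{n_0-1}\{\langle v,w\rangle-L(v)L(w)\}.\end{aligned}\tag{3}$$
Put $u=qa+pb$. Then $a=u+p\tau$, $b=u-q\tau$ and $\|u\|^2=\sigma^2(1-\eta^2)$. The observed statistic is
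$$T(Y,Z)=L(u)/\sqrt V,\qquad V=qC_1(a,a)+pC_0(b,b). \tag{4}$$
The total sum of squares $\|Y^\circ\|^2$ equals the within-arm sum of squares plus $T^2V/(n-1)$. The within-arm sum lies between $cV$ and $CV$, so
$$cV\le\|Y^\circ\|^2\le CV(1+T^2). \tag{5}$$
When $\|Y^\circ\|\ge1/2$, (5) supplies the hypothesis on $V$ in Lemma 3. Together with the decay of $k$, it also shows that $F_x(T(y,Z))$ is smooth in nonconstant $y$, including at points where $V=0$.

Define the smoothed reference tail $G(y,x)=EF_x(T(y,Z))$.

**Lemma 4 (Critical value).** Let $y^\circ$ be flat with $\|y^\circ\|\ge1/2$. The following hold for any level with $z>0$.

(a) $\sup_x|\Pr\{T(y,Z)\le x\}-\Phi(x)|=O(\lambda^{0.95})$.

(b) On $[z/2,2z]$ we have $\partial_xG\le-c$. The equation $G(y,x)=\alpha$ has a unique root $x(y)$ in this interval, and $x(y)=z+O(\vartheta)$.

(c) $\|\nabla x(y)\|=O(\lambda^m)$.

(d) If $m=2$, the Hessian of $x(y)$ has operator norm $O(\lambda)$.

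*Proof.* The statistic is invariant under shifts and positive scalings, so we may take $y$ standardized. By (3) and (4) with $a=b=y$,
$$V=1+\rho L(y^2)+\rho'(1-X^2),\qquad \rho=q\rho_1-p\rho_0=O(1),\quad \rho'=O(1/n). \tag{6}$$
Since $y^2/\lambda$ is flat, $V=1+O_w(\lambda)$.

(a) By Markov's inequality with a high moment, $|V-1|\le\lambda^{0.95}$ outside an event of probability $O(\lambda)$. Now use (2).

(b) Since $k$ is even, (a) gives $G(y,x)=m\{1-\Phi(x)\}+O(\vartheta)$. Lemmas 3 and 2(b) give $\partial_xG=-m\phi(x)+O(\vartheta)$. These two facts prove (b).

(c) By invariance, it suffices to differentiate in a unit direction $v$ orthogonal to $1$ and $y$. By (3),
$$\partial_vT=L(v)V^{-1/2}-X\{\rho L(yv)-\rho'XL(v)\}V^{-3/2},$$
and $\|yv\|=O(\lambda)$. Writing $f=f_x$, Lemma 3 gives
$$\partial_vG=E[L(v)f(X)]-\tfrac\rho2E[L(v)L(y^2)\{f(X)+Xf'(X)\}]-\rho E[XL(yv)f(X)]+O(\lambda^2).$$

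The first term is $O(\lambda)$ by Lemma 2(b), because $\tilde L(v)$ is independent of $\tilde X$. The next two terms are $O(\lambda)$ by Lemma 2(a).

If $m=2$, the first term is $O(\lambda^2)$ by Lemma 2(c). The next two integrands are odd under $L\mapsto-L$, so their Gaussian expectations vanish. Lemma 2(b), applied with $y^2/\lambda$ and $yv/\lambda$, shows that these terms are $O(\lambda^2)$. Part (c) now follows by implicit differentiation.

(d) Consider any partial derivative of $G$ of fixed positive order, in $x$ and in unit directions of $y$. It is a finite sum of terms $E[PV^{-d}g(T)]$ with $P=O_w(1)$, so it is $O(1)$ by Lemma 3. By (b), the derivatives of $x(y)$ of any fixed order are then $O(1)$ as well.

For a unit vector $v$, put $\psi(s)=x(y+sv)$. The vectors $y+sv$ with $0\le s\le\lambda$ are flat, so (c) gives $|\psi'|\le C\lambda^2$ on that range. Hence
$$|\psi''(0)|\le\lambda^{-1}|\psi'(\lambda)-\psi'(0)|+\lambda\sup|\psi'''|=O(\lambda).\qquad∎$$

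**Lemma 5 (Large heterogeneity).** Under $H_0$, if $\eta^2\ge\lambda^{0.9}$ and $0\le h\le h_0$, then $R_h\le\alpha-c\eta^2$.

*Proof.* Rescale so that $\sigma=1$. By (3), $V=1+O_w(\lambda)$, so $|V-1|\le\lambda^{0.95}$ outside an event of probability $O(\lambda)$. When this inequality holds, (5) gives $\|Y^\circ\|\ge c$, so Lemma 4(a) applies to a rescaled $Y$. Rejection then requires
$$[T+h\xi]\ge z\sqrt{1+h^2}-C\lambda^{0.95}.$$

If $\|u\|\le c_0$, Chebyshev's inequality gives $R_h\le C(c_0^2+h_0^2+\lambda)$. This is at most $\alpha/2$ for small constants $c_0$ and $h_0$.

If $\|u\|>c_0$, apply (2) to $u/\|u\|$, where $\|u\|^2=1-\eta^2$. This gives
$$R_h\le m\Big\{1-\Phi\Big(z\sqrt{\tfrac{1+h^2}{1-\eta^2+h^2}}\Big)\Big\}+C\lambda^{0.95}\le\alpha-c\eta^2+C\lambda^{0.95}.$$
The last term is absorbed because $\eta^2\ge\lambda^{0.9}$. ∎

## A.2 An expansion for small heterogeneity

By Lemma 5, it remains to prove Theorems 1 and 2 when $\eta^2\le\lambda^{0.9}$. In this section and the next two, we assume this and rescale so that $\|u\|=1$. Then $1\le\sigma\le2$, the vector $u$ is standardized, $\tau$ is flat, and $\delta=\|\tau\|$ is of the same order as $\eta$. Put $X=L(u)$.

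For $s\in[0,1]$, consider the population $(u+sp\tau,\ u-sq\tau)$. Its observed outcome vector is $u+s(Z-q)\tau$, whose centered version is flat with norm at least $1/2$. By (4), the numerator of its statistic does not depend on $s$:
$$T_s=X/\sqrt{V_s},\qquad V_s=V_0+2sW+s^2Q .$$
Here $V_0$ is given by (6) with $y=u$. By (3),
$$\begin{aligned}W&=pq\{C_1(u,\tau)-C_0(u,\tau)\}\\&=\{\sqrt{pq}+O(n^{-1})\}L(u\tau)+\Big\{\frac{q-p}n+O(n^{-2})\Big\}\{\langle u,\tau\rangle-XL(\tau)\},\\ Q&=pq\{pC_1(\tau,\tau)+qC_0(\tau,\tau)\}=pq\,\delta^2+O_w(\lambda^2\delta^2).\end{aligned}\tag{7}$$
The last equality uses $p\rho_1-q\rho_0=O(1/n)$. In particular, $W=O_w(\lambda\delta)$ and $V_s=1+O_w(\lambda^{0.9})$.

Let $H(s,x)=EF_x(T_s)$, $x_0=x(u)$ and $\Delta=x(Y)-x_0$. Then $H(0,x_0)=\alpha$ exactly. Lemmas 3 and 4(c) give
$$|\partial_xH(1,x)|\le C\quad(z/2\le x\le2z),\qquad |\Delta|\le C\lambda^m\delta\quad\text{for every }Z. \tag{8}$$

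**Lemma 6 (Expansion).** We have
$$H(1,x_0)=\alpha+D-\tfrac m2\,pq\,z\phi(z)\,\delta^2\{1+O(\vartheta)\},$$
where
$$D=\begin{cases}-\sqrt{pq}\,z^2\phi(z)\langle u^2,\tau\rangle+O(\vartheta\lambda\delta),&m=1,\\[1mm] 2(q-p)z(z^2-1)\phi(z)\langle u,\tau\rangle/n+O(\lambda\|(u\tau)^\circ\|+\vartheta\lambda^2\delta),&m=2.\end{cases}$$
In particular, $|D|\le C\lambda^m\delta$. If $m=2$ and $p=1/2$, then $D=0$.

*Proof.* Write $f=f_{x_0}$ and $D=\partial_sH(0,x_0)$. Since $dT_s/ds=-X(W+sQ)V_s^{-3/2}$,
$$\partial_s^2H(s,x_0)=-E[XQV_s^{-3/2}f(T_s)]+E\big[(W+sQ)^2\{3XV_s^{-5/2}f(T_s)+X^2V_s^{-3}f'(T_s)\}\big].$$
By (7) and Lemmas 3 and 2(b), the first term is $-pq\,\delta^2\{mz\phi(z)+O(\vartheta)\}$. By Lemma 3, the second is $O\{(\lambda\delta+\delta^2)^2\}=O(\vartheta\delta^2)$. Taylor's formula gives the expansion.

To evaluate $D$, note that $W=O_w(\|(u\tau)^\circ\|+\lambda^2\delta)$. Lemma 3 with $\omega=\lambda$ gives
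$$D=-E[XWV_0^{-3/2}f(T_0)]=-E[XWf(X)]+O(\lambda\|(u\tau)^\circ\|+\lambda^3\delta).$$
By Lemma 2(b),
$$\begin{aligned}E[XL(u\tau)f(X)]&=\langle u^2,\tau\rangle\,E[\tilde X^2f(\tilde X)]+O(\lambda\|(u\tau)^\circ\|),\\ E[X\{\langle u,\tau\rangle-XL(\tau)\}f(X)]&=\langle u,\tau\rangle\,E[\tilde X(1-\tilde X^2)f(\tilde X)]+O(\lambda\delta).\end{aligned}$$
The first Gaussian expectation is $z^2\phi(z)+O(\vartheta)$ if $m=1$, and it is zero if $m=2$. The second is $mz(1-z^2)\phi(z)+O(\vartheta)$. Substituting into (7) gives the formulas for $D$. The bound on $|D|$ follows because $\|u\tau\|$ and $|\langle u^2,\tau\rangle|$ are $O(\lambda\delta)$.

Finally, let $p=1/2$. The map $Z\mapsto1-Z$ preserves the design, leaves $V_0$ unchanged, and changes the signs of $X$ and $W$. If $m=2$, it leaves $Xf(T_0)$ unchanged, so $D=0$. ∎

## A.3 Proof of Theorem 2

Take $k=\phi$. Then $x(Y)$ is the critical value of the jittered test, and $R_h=EF_{x_0+\Delta}(T_1)$. If $\eta=0$, this equals $H(0,x_0)=\alpha$.

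**Step 1: General allocation.** The function $F_x$ decreases in $x$. By (8), $R_h=H(1,x_0)+O(\lambda^m\delta)$. Lemma 6 then gives $R_h\le\alpha+C\lambda^m\delta-c\delta^2$. Maximizing over $\delta$ gives the bound $\alpha+C'\lambda^{2m}$.

**Step 2: Equal arms and $m=2$.** Let $\dot F=\partial_xF_x$ at $x=x_0$. This is an even function bounded by $C/h$. By Taylor's formula and (8),
$$R_h=H(1,x_0)+E[\Delta\dot F(T_1)]+O(\lambda^4\delta^2/h^2).$$
By (5) and the decay of $k$, we have $|d\dot F(T_s)/ds|\le Ch^{-2}(|W|+|Q|)$. Replacing $T_1$ by $T_0$ in the middle term therefore costs
$$O\{\lambda^2\delta\,h^{-2}(\lambda\delta+\delta^2)\}=O(\lambda^{1/2}\delta^2).$$

Now $Y=u+v$ with $v=(Z-\tfrac12)\tau$. The map $Z\mapsto1-Z$ changes the sign of $v$ and leaves $\dot F(T_0)$ unchanged. Hence, by Lemma 4(d),
$$E[\Delta\dot F(T_0)]=\tfrac12E\big[\{x(u+v)+x(u-v)-2x(u)\}\dot F(T_0)\big]=O(\lambda\delta^2/h)=O(\lambda^{1/4}\delta^2).$$
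Lemma 6 with $D=0$ now gives
$$R_h=\alpha-\tfrac14z\phi(z)\delta^2\{1+O(\vartheta)\}\le\alpha-c\eta^2 .\qquad∎$$

## A.4 Proof of Theorem 1

We use the second kernel, with $h=\lambda^{3/4}$, only as an analytic device. The proof shows that this smoothing changes neither the sampling distribution nor the reference distribution by more than $O(\lambda^N)$.

We need the following bound for real $w$:
$$\big|Ee^{\mathrm i\sum_jZ_jw_j}\big|\le(n+1)\exp\{-pq\,A(w)\}, \tag{9}$$
where
$$A(w)=n-\Big|\sum_je^{\mathrm iw_j}\Big|=\min_\psi\sum_j\{1-\cos(w_j-\psi)\}.$$
To prove it, condition independent Bernoulli$(p)$ variables on their sum, as in Erdős and Rényi (1959). The characteristic function equals
$$\frac1{2\pi\Pr\{\mathrm{Bin}(n,p)=n_1\}}\int_0^{2\pi}e^{\mathrm in_1\psi}\prod_j\big(q+pe^{\mathrm i(w_j-\psi)}\big)\,d\psi .$$
The binomial probability is at least $1/(n+1)$, because $n_1$ is the mode. Also $|q+pe^{\mathrm ix}|\le e^{-pq(1-\cos x)}$. This proves (9). Since $\lambda\ge n^{-1/2}$, the right side of (9) is $O(\lambda^J)$ for every $J$ once $A(w)\ge c(\log n)^2$.

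**Step 1: The sampling distribution.** We claim that
$$\sup_{x>0}\big|\Pr\{[T_1]\ge x\}-H(1,x)\big|=O(\lambda^N). \tag{10}$$

Let $S=(X,\ L(\tau),\ L(a^2)/\lambda,\ L(b^2)/\lambda)$. Each coordinate is $O_w(1)$. Let $\chi$ be a smooth cutoff with values in $[0,1]$ and bounded derivatives, equal to one for $\|s\|\le\lambda^{-0.01}$ and to zero for $\|s\|\ge2\lambda^{-0.01}$. Then $\Pr\{\chi(S)\ne1\}=O(\lambda^N)$.

By (3), $V_1-1$ is a quadratic polynomial in $S$ with coefficients $O(\lambda^{0.9})$. On the support of $\chi$, we can therefore write $T_1=X+\Psi(S)$, where every fixed derivative of $\Psi$ is $O(\lambda^{3/4})$.

Define the measure $\mu(\cdot)=E[\chi(S)1\{T_1\in\cdot\}]$. Fix $t$ with $\lambda^{-3/4}\le|t|\le\lambda^{-N-1}$, and put $g_t=\chi e^{\mathrm it\Psi}$. By Fourier inversion,
$$\hat\mu(t)=(2\pi)^{-4}\int_{\mathbb R^4}\hat g_t(\zeta)\,Ee^{\mathrm i(tX+\langle\zeta,S\rangle)}\,d\zeta .$$
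The derivatives of $g_t$ of order $j$ are $O\{(|t|\lambda^{3/4})^j\}$, and its support has volume $O(1/\lambda)$. Thus
$$|\hat g_t(\zeta)|\le C_j\lambda^{-1}\min\{1,(|t|\lambda^{3/4}/\|\zeta\|)^j\}.$$
The region $\|\zeta\|>|t|\lambda^{1/2}$ contributes $O(\lambda^{j/4-1}t^4)$, which is $O(\lambda^{N+1})$ for large $j$.

In the remaining region, $tX+\langle\zeta,S\rangle$ equals $\sum_jZ_jw_j$ plus a constant, where
$$w=\nu t\{(1+\theta_1)u+\theta_2\tau+(\theta_3a^2+\theta_4b^2)/\lambda\},\qquad\|\theta\|\le\lambda^{1/2}. \tag{11}$$
For small $\lambda$, this is $\pm t'$ times a vector of the form in Condition 1, with $r=q+\theta_2/(1+\theta_1)$ and $t'\in[\lambda^{-1/2},\lambda^{-N-2}]$. By (9), this region also contributes $O(\lambda^{N+1})$. Hence $\hat\mu(t)=O(\lambda^{N+1})$ on the stated range of $t$.

Now apply Esseen's inequality to $\mu$ and $\mu*k_h$, with $t_0=\lambda^{-N-1}$. Their Fourier transforms agree for $|t|\le1/h=\lambda^{-3/4}$, and $\mu*k_h$ has density $O(1/h)$. Their distribution functions therefore differ by $O(\lambda^N)$. Removing $\chi$, and adding the two tails if $m=2$, proves (10).

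**Step 2: The reference distribution.** We claim that, outside an event of probability $O(\lambda^N)$,
$$\sup_{x>0}\big|\Pr\{[T(Y,Z^*)]\ge x\mid Z\}-G(Y,x)\big|=O(\lambda^N). \tag{12}$$

Conditionally on $Z$, repeat Step 1 for the population in which both potential outcomes equal $y=Y^\circ/\|Y^\circ\|$. The only point to check is that $A(w)\ge c(\log n)^2$ for the vectors (11) formed from $y$.

For treated units, $y_j=(a_j-\bar Y)/\|Y^\circ\|$, where $\bar Y=O(\lambda)$ and $1/2\le\|Y^\circ\|\le2$. On these units, $w_j$ therefore equals a constant plus $\pm t'w_j'$, where
$$w'=\frac a\sigma+\frac{\theta'a^2}{\lambda\sigma^2},\qquad|\theta'|\le\lambda^{1/3},\qquad t'\in[\lambda^{-1/2},\lambda^{-N-2}].$$
It suffices to bound $\sum_jZ_jx_j$ from below, uniformly in $(t',\theta',\psi)$, where $x_j=1-\cos(t'w_j'-\psi)\in[0,2]$.

Condition 1 with $r=1$ gives $\sum_jx_j\ge(\log n)^2$. Maclaurin's inequality gives
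$$Ee^{-\sum_jZ_jx_j}\le\Big(n^{-1}\sum_je^{-x_j}\Big)^{n_1}\le e^{-0.4p\sum_jx_j}.$$
For fixed parameters, it follows that $\sum_jZ_jx_j\ge0.2p(\log n)^2$ except with probability $e^{-0.2p(\log n)^2}$. The parameter ranges and the Lipschitz constant of the sum are bounded by powers of $n$. A union bound over a net of polynomial size makes the lower bound uniform, and (12) follows.

**Step 3: Conclusion.** Suppose that (12) holds. By Lemma 4(b) and the monotonicity of the p-value, the classical test rejects if $[T_1]\ge x(Y)+C\lambda^N$. It does not reject if $[T_1]\le x(Y)-C\lambda^N$.

Let $\bar\Delta=O(\lambda^m\delta)$ be any number such that $|\Delta|\le\bar\Delta$ outside an event of probability $O(\lambda^N)$. By (8) and (10),
$$R_0=H(1,x_0)+O(\bar\Delta+\lambda^N). \tag{13}$$
Taking $\bar\Delta=C\lambda^m\delta$ and applying Lemma 6 proves the first inequality of Theorem 1. The other two statements follow by bounding the quadratic in $\eta$, since $N\ge2m$. ∎

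## A.5 Proof of Proposition 1

Each $Y_i(j)$ is bounded by $M$ and has density at most $M^2$. With probability tending to one, therefore, $\sigma$ is of order $\sqrt n$ and $\lambda\sigma$ is of order one.

On that event, every vector $\sigma w$ in Condition 1 has entries of the form
$$\text{constant}+\gamma_1Y_i(1)+\gamma_2Y_i(0)+\gamma_3Y_i(1)^2+\gamma_4Y_i(0)^2,$$
where $\gamma$ is within $O(n^{-1/6})$ of $(r,1-r,0,0)$.

Fix a deterministic $\gamma$ of this kind, and call the nonconstant part $w_i'$. For large $n$, $w_i'$ is a function of $U_i$ with derivative in $[1/(2M),2M]$. It thus has a bounded density on an interval of bounded length. For all $s>0$ and all $\psi$, the probability that $sw_i'-\psi$ lies within $c_1\min(1,s)$ of $2\pi\mathbb Z$ is $O(c_1)$. Taking $c_1$ small gives
$$E\{1-\cos(sw_i'-\psi)\}\ge c\min(1,s^2),$$
where $c$ depends on $M$.

The relevant frequencies $s=t/\sigma$ are at least $cn^{-1/4}$. By Chernoff's bound, $\sum_i\{1-\cos(sw_i'-\psi)\}\ge c\sqrt n$ except with probability $e^{-c\sqrt n}$. A union bound over a polynomial net in $(\gamma,s,\psi)$ completes the proof. ∎

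## A.6 Proof of Theorem 3

Equation (13) also holds for the jittered test, by the monotonicity argument in Section A.3. We use it with $N=5$. In (i) and (ii), we draw independent copies $U_i$ of a variable $U$, form potential outcomes from them, and center each potential outcome. By Proposition 1 and the law of large numbers, we can fix realizations that satisfy Condition 1 and whose empirical moments converge. In both constructions $\eta^2\le\lambda^{0.9}$ for large $n$, and $\vartheta\to0$.

**Part (i).** Before centering, let
$$Y_i(1)=U_i-zU_i^2/\sqrt n,\qquad Y_i(0)=U_i+zU_i^2/\sqrt n .$$
Write $\kappa=EU^4$. After rescaling so that $\|u\|=1$,
$$n\langle u^2,\tau\rangle\to-2z(\kappa-1),\qquad n\delta^2\to4z^2(\kappa-1).$$

With equal arms, $T(y,1-Z)=-T(y,Z)$. The one-sided function $x(y)$ at level $\alpha$ therefore equals the two-sided one at level $2\alpha$. By Lemma 4(c), $|\Delta|\le C\lambda^2\delta=o(1/n)$. Lemma 6 and (13) now give
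$$n(R_h-\alpha)\to\phi(z)\{z^3(\kappa-1)-\tfrac12z^3(\kappa-1)\}=\tfrac12z^3\phi(z)(\kappa-1).$$

**Part (ii).** Let $U$ be a random sign plus an independent uniform variable on $[-e_0,e_0]$, where $e_0\le1/2$ is a small constant. Before centering, put
$$Y_i(1)=(1+ps)U_i,\qquad Y_i(0)=(1-qs)U_i,\qquad s=\frac{(q-p)(z^2-1)}{pq\,n}.$$
Then $\tau=su$, $\delta=|s|$ and $\langle u,\tau\rangle=s$. For large $n$, we also have $\lambda\le2n^{-1/2}$ and $\|(u\tau)^\circ\|\le Ce_0|s|n^{-1/2}$, with $C$ independent of $e_0$.

Let $v=\nabla x(u)$. Scale invariance gives $\langle v,u\rangle=0$. By Lemma 4(d),
$$\Delta=sL(vu)/\nu+O(\lambda s^2).$$
By Lemma 4(c), $\|vu\|=O(\lambda^3)$. Hence $|\Delta|\le\lambda^{5/2}|s|+C\lambda s^2=o(n^{-2})$ outside an event of probability $O(\lambda^5)$. Lemma 6 and (13) give
$$n^2(R_h-\alpha)=\frac{z\phi(z)(q-p)^2(z^2-1)^2}{pq}\{1+O(e_0)+o(1)\}.$$
This has a positive lower limit when $e_0$ is small.

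**Part (iii).** Let half of the $u_i$ equal $1$, including $u_1$ and $u_2$, and let the rest equal $-1$. Let $\tau=(1,-1,0,\dots,0)$, $Y(1)=u+\tau/2$ and $Y(0)=u-\tau/2$.

With equal arms, $\rho=0$ in (6), so $T(y,Z)$ is an increasing function of $\sum_iZ_iy_i$. Let $J$ and $J^*$ count the units with $u_i=1$ that are treated under $Z$ and under $Z^*$. Then
$$\sum_i(Z_i^*-Z_i)Y_i=2(J^*-J)-\tfrac12\big(1\{Z_1^*\ne Z_1\}-1\{Z_2^*\ne Z_2\}\big),$$
and the p-value is the conditional probability that this quantity is nonnegative.

Choose $j$ with $\Pr(J>j)\le\alpha<\Pr(J\ge j)$. Since $J$ is hypergeometric, $j=n/4+O(\sqrt n)$, and $\Pr(J=j)$ is of order $n^{-1/2}$ by Stirling's formula. Given $J^*=j$, the pair $(Z_1^*,Z_2^*)$ is asymptotically uniform on $\{0,1\}^2$. When $J=j$, the p-value is therefore
$$\Pr(J>j)+\{3/4+o(1)\}\Pr(J=j).$$
When $J>j$, it is at most $\Pr(J>j)$.

Set $\alpha_n=\Pr(J>j)+0.8\Pr(J=j)$, so that $\alpha_n\to\alpha$. For large $n$, the test at level $\alpha_n$ rejects whenever $J\ge j$. Hence
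$$R_0\ge\alpha_n+0.2\Pr(J=j)\ge\alpha_n+cn^{-1/2}.\qquad∎$$
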